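\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\TopicName}{}
\newtheorem{Topic}[equation]{\TopicName}
\newenvironment{topic}[1]{\renewcommand{\TopicName}{#1}\begin{Topic}}{\end{Topic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cell}{\operatorname{Cell}_k}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\EC}{\mathcal E}
\newcommand{\FC}{\mathcal F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\weq}{\simeq}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title[Dualizing modules]{Brown-Comenetz dualizing modules\\ without the Gorenstein condition}
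\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dwyer, Greenlees and Iyengar classified the Brown-Comenetz dualizing modules for $L_n\Sph\to K(n)$ in two ways: by invertible spectra, and by actions of an endomorphism ring. We extend both classifications to every commutative ring spectrum $R$ and every field $k$ over $R$ which has a Koszul complex. The map $R\to k$ need not be Gorenstein, and $k$ need not be commutative. The main point is that \emph{every} action of $\End_R(k)$ on $k$ comes from a dualizing module. This uses one condition on the periodicity of $k$, which is shown to be necessary when $\pi_0k$ is finite. The bijections are the rank one parts of equivalences of $\infty$-categories.
\end{abstract}

\maketitle

\section{Introduction}

A local ring has just one Matlis duality, but a ring spectrum with a residue field can have many. For the map $L_n\Sph\to K(n)$, Dwyer, Greenlees and Iyengar \cite[1.25]{DGI} showed that the modules which represent these dualities are parametrized by the invertible $K(n)$-local spectra, and also by the right actions on Morava $E$-theory of its own endomorphism ring. Their proof depends on special features of the chromatic situation: the map is Gorenstein, and the endomorphism ring can be calculated from the Morava stabilizer group.

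The purpose of this paper is to show that neither feature is needed. Besides the invariance of $v_n$, the only chromatic fact behind the classification is that some nonzero finite module can be built from finitely many copies of the residue field.

\begin{topic}{Some notation}
Throughout, $R$ is a commutative $\Sph$-algebra, and unadorned $\otimes$, $\Hom$ and $\End$ are derived and taken over $R$. A module is \emph{finitely built} (respectively \emph{built}) from $Y$ if it lies in the thick (respectively localizing) subcategory generated by $Y$. It is \emph{finite} if it is finitely built from $R$, and then $F^\vee$ denotes $\Hom(F,R)$.

Let $k$ be an associative $R$-algebra which is a \emph{field}, meaning that $K=\pi_*k$ is a graded division ring. Every left or right $k$-module is a sum of suspensions of $k$, and its \emph{dimension} is the number of summands. Modules built from $k$ are \emph{cellular}, and $\Cell X\to X$ is cellular approximation. \emph{Local} refers to Bousfield localization $X\to\hat X$ with respect to $k\otimes-$, and $\hot$ is the localized tensor product.

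Put $\EC=\End(k)$. Left and right multiplication give commuting algebra maps $\lambda:k\to\EC$ and $\rho:k^{\op}\to\EC$. A right $\EC$-module is therefore a left $k$-module through $\rho$ and a right $k$-module through $\lambda$. Its dimension means its dimension as a left $k$-module.
\end{topic}

\begin{topic}{Dualizing modules}
Following \cite[1.5]{DGI}, call $I$ a \emph{Brown-Comenetz dualizing module} for $R\to k$ if $\Hom(k,I)$ has dimension one and the evaluation map $\Hom(k,I)\otimes_{\EC}k\to I$ is an equivalence. (We allow all suspensions.) The map $R\to k$ is \emph{Gorenstein} if $\Cell R$ is such a module. A \emph{Koszul complex} for $R\to k$ is a finite $R$-module which is finitely built from $k$ and builds $k$.
\end{topic}

\begin{defn}
The field $k$ has \emph{invariant periodicity} if either $K=K_0$, or there is a nonzero $v\in K$ of nonzero degree such that $v\otimes1=1\otimes v$ in $\pi_*(k\otimes k)$.
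\end{defn}

For example, $K(n)$ has invariant periodicity over any $R$, because $v_n$ is invariant modulo $(p,v_1,\dots,v_{n-1})$.

\begin{thm}\label{Main}
Suppose that $R\to k$ has a Koszul complex. Consider, up to equivalence,
\begin{enumerate}
\item[(1)] invertible local $R$-modules,
\item[(2)] Brown-Comenetz dualizing modules for $R\to k$, and
\item[(3)] right $\EC$-modules of dimension one, that is, right actions of $\EC$ on a suspension of $k$ which extend the action of $k$.
\end{enumerate}
These are related as follows.
\begin{enumerate}
\item[(a)] If $I$ is any dualizing module, then $P\mapsto P\otimes I$ is a bijection from \textup{(1)} to \textup{(2)}. A dualizing module exists if $\pi_0k$ is finite-dimensional over the fraction field of the image of $\pi_0R$.
\item[(b)] If $k$ has invariant periodicity, then $I\mapsto\Hom(k,I)$ is a bijection from \textup{(2)} to \textup{(3)}.
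\item[(c)] If $\pi_0k$ is finite and $k$ does not have invariant periodicity, then the map in \textup{(b)} is not surjective.
\end{enumerate}
\end{thm}

Thus, when $\pi_0k$ is finite, the full three-way classification holds if and only if the periodicity of $k$ is invariant. The Gorenstein condition only supplies a base point: by (a), $R\to k$ is Gorenstein if and only if some dualizing module has invertible localization, and then they all do.

The bijections persist in higher rank. Let $\rank P$ be the dimension of $k\otimes P$.

\begin{thm}\label{AllRanks}
Suppose that $R\to k$ has a Koszul complex and a dualizing module $I$.
\begin{enumerate}
\item[(a)] The functor $P\mapsto P\otimes I$ is an equivalence from the $\infty$-category of dualizable local modules to that of cellular modules $X$ for which $\Hom(k,X)$ is finite-dimensional. Moreover $\rank P=\dim\Hom(k,P\otimes I)$.
\item[(b)] If $k$ has invariant periodicity, then $X\mapsto\Hom(k,X)$ is an equivalence from the latter $\infty$-category to that of all finite-dimensional right $\EC$-modules.
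\end{enumerate}
\end{thm}

No continuity or completeness is imposed on the $\EC$-modules here. One can therefore take ultraproducts of them, and this gives a finiteness theorem.

\begin{cor}\label{Finite}
Suppose that $R\to k$ has a Koszul complex, that $\pi_0k$ is finite, and that $k$ has invariant periodicity. Let $F$ be a finite cellular module. As $P$ runs through the invertible local modules, the modules $F\otimes P$ fall into finitely many equivalence classes up to suspension.
\end{cor}

The third kind of object in \cite[1.25]{DGI} involves $E$-theory instead of $K$-theory. That version generalizes as well.

\begin{thm}\label{Regular}
Suppose that $R\to k$ has a Koszul complex $C$ and a dualizing module, and that $k$ has invariant periodicity. Suppose that $k$ is an algebra over a commutative $R$-algebra $E$, where $\pi_*E$ is an evenly graded complete regular local ring with residue field $K$, and that $\pi_*(C\otimes E)$ has finite length over $\pi_*E$. Then $X\mapsto\Hom(E,X)$ is an equivalence from local modules $X$ with $\Hom(k,X)$ finite-dimensional to right $\End(E)$-modules whose homotopy is finitely generated over $\pi_*E$. The localizations of dualizing modules correspond to the modules which are free of rank one over $E$.
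\end{thm}

\begin{topic}{Examples}
For $R=L_n\Sph$ and $k=K(n)$, a finite complex of type $n$ is a Koszul complex \cite[8.12]{HS}, \cite[2.12]{DGI}. The same holds for the residue field $k=E/\mathfrak m$ of Morava $E$-theory, which is an $E$-algebra \cite{A} and a finite sum of suspensions of $K(n)$. Hence \ref{Main} and \ref{Regular} contain \cite[1.25]{DGI}. They also show that an invertible $K(n)$-local spectrum amounts to a right action of $\End(K(n))$ on a suspension of $K(n)$.

If $C$ is a Koszul complex for $R\to k$ and $X$ is any based finite connected complex, then the skeleton filtration shows that $C^*(X;C)$ is a Koszul complex for $C^*(X;R)\to k$. So the three-way classification holds for $C^*(X;L_n\Sph)\to K(n)$, whether or not $X$ is simply connected or satisfies Poincar\'e duality.
\end{topic}

\begin{topic}{Earlier work}
The closest result known to me is that of Peirce and Williamson \cite[\S1]{PW}. They work more broadly, with monoidal functors between tensor-triangulated categories, and identify dualizing objects with invertible ones when the functor is proxy-small and Gorenstein and has pure semisimple target. Applied to $R\to k$, this requires $k$ to be commutative and the map to be Gorenstein; \ref{Main}(a) removes both requirements. In \cite[6.9]{DGI0} and in \cite{PW}, dualizing modules are matched with those actions of $\EC$ which satisfy an additional effectivity condition. The content of \ref{Main}(b) is that this condition is automatic.

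Sections \ref{SRank} and \ref{SDuality} adapt arguments of Hovey and Strickland \cite[\S\S8, 10]{HS}, and the chromatic case of \ref{Finite} is theirs \cite[\S14]{HS}. The idea of encoding an action by a map of endomorphism rings comes from \cite[6.5]{DGI}, where the map is shown to be an equivalence by a calculation with the stabilizer group. The new ingredient is \ref{Antipode}, which does this for an arbitrary field.
\end{topic}

\begin{topic}{Organization of the paper}
Section \ref{SRank} collects some consequences of having a Koszul complex, and \S\ref{SOperations} studies the ring $\pi_*\EC$. Parts (a) of \ref{Main} and \ref{AllRanks} are proved in \S\ref{SDuality}, and the other results in \S\ref{SActions}. The last section shows that the remaining hypotheses cannot be deleted, and states a question which is left open.
\end{topic}

\section{Koszul complexes and rank}\label{SRank}

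In this section $C$ is a Koszul complex for $R\to k$. Write $H=\pi_*\EC$. Since $H$ contains the left multiplications, $K$ is a simple graded left $H$-module.

\begin{topic}{Cellular and local modules}\label{Basics}
Since $C^\vee$ is a retract of $C^\vee\otimes C\otimes C^\vee$, and symmetrically, $C$ and $C^\vee$ finitely build one another. Hence the functors $k\otimes-$, $C\otimes-$, $\Hom(C,-)$ and $\Hom(k,-)$ invert the same maps, which we call \emph{$k$-equivalences}. Localization and $\Cell$ are inverse equivalences between cellular and local modules \cite{DG}. A $k$-module is both cellular and local, so a $k$-equivalence between $k$-modules is an equivalence. A finite cellular module is compact in the localizing subcategory generated by $C$, and so it is finitely built from $C$, hence from $k$.

By \cite[2.7]{DGI}, the map $\Hom(k,X)\otimes_{\EC}k\to X$ is an equivalence for every cellular $X$. Consequently $\Hom(k,-)$ is a fully faithful functor from cellular modules to right $\EC$-modules, and a dualizing module is just a cellular module $I$ with $\dim\Hom(k,I)=1$.
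\end{topic}

\begin{lem}\label{Cells}
For any $R$-module $P$, the $H$-module $\pi_*(k\otimes P)$ is a union of submodules of finite length whose composition factors are suspensions of $K$. In particular, the left and right dimensions of $k\otimes P$ are equal or both infinite.
\end{lem}

\begin{proof}
Finite length modules with these composition factors are closed under submodules, quotients and extensions. This handles finite $P$, and every $P$ is a filtered colimit of finite ones. Both dimensions are given by the length.
\end{proof}

Note that rank is unchanged by localization and is multiplicative under tensor products.

\begin{prop}[{cf.\ \cite[8.6]{HS}, \cite{HMS}, \cite{PW}}]\label{Dualizable}
A local module $P$ is dualizable with respect to $\hot$ if and only if it has finite rank. In that case $P^*=\Hom(P,\hat R)$ has the same rank, and $P$ is invertible if and only if the rank is one.
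\end{prop}

\begin{proof}
Suppose that $P$ has finite rank. The modules $Y$ for which
\[
\Hom(P,Y)\otimes W\to\Hom(P,Y\otimes W)
\]
is an equivalence for all $W$ form a thick subcategory. It contains $k$, because $\Hom(P,k\otimes W)\weq\Hom_k(k\otimes P,k\otimes W)$, and so it contains $C$. This says that $P^*\otimes W\to\Hom(P,\hat W)$ becomes an equivalence after tensoring with $C$. Hence $P$ is dualizable.

If $P$ is dualizable, then $P^*\otimes A\weq\Hom_k(k\otimes P,A)$ for each $k$-module $A$. The right side therefore preserves sums in $A$, so $P$ has finite rank. Taking $A=k$ and using \ref{Cells} gives $\rank P^*=\rank P$.

An invertible module has rank one by multiplicativity. If $P$ has rank one, so does $\End(P)\weq P^*\hot P$. The ring map $k\to k\otimes\End(P)$ is then an equivalence, and so is $\hat R\to P^*\hot P$.
\end{proof}

\section{Operations on a field}\label{SOperations}

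No Koszul complex is needed in this section. Let $N\subset H$ be the ideal of classes which act as zero on $K$, and let $\bar H=H/N$. Let $Z$ be the graded ring of additive endomorphisms of $K$ which commute with $H$. It is a graded division ring by Schur's lemma. An element of $Z_0$ commutes with left and right multiplications, so it is multiplication by a central element $z\in K_0$. The elements $\lambda(z)$ and $\rho(z)$ have the same image in $\bar H$, and this image is central.

Put $\Gamma=\pi_*(k\otimes k)$, with $K$ acting on the left of the first factor and on the right of the second. Since $\EC\weq\Hom_k(k\otimes k,k)$, an element $e\in H$ is the same as a left $K$-linear functional $\tilde e$ on $\Gamma$, and $e(a)=\tilde e(1\otimes a)$ for $a\in K$.

\begin{lem}\label{Density}
The ideal $N$ annihilates every simple graded right $H$-module, and $\bar H=\End_Z(K)$.
\end{lem}

\begin{proof}
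If $m$ is a homogeneous element of a simple module and $mN\ne0$, then $m=me$ for some $e\in N_0$. But $1-e$ induces the identity on $\pi_*k$, so it is invertible, and $m=0$. This is a contradiction.

Let $(a_i)$ be a homogeneous basis of $K$ over $Z$. By the graded form of Jacobson's density theorem, given finitely many of the $a_i$, there is an element of $H$ which kills all but a prescribed one of them and does not kill that one. So the elements $1\otimes a_i$ of $\Gamma$ are independent over $K$. A functional can therefore be given arbitrary values on them, which shows that $H\to\End_Z(K)$ is onto.
\end{proof}

\begin{lem}\label{Small}
If some nonzero graded right $H$-module is finite-dimensional over $K$, then $K_0$ is finite-dimensional over $Z_0$.
\end{lem}

\begin{proof}
Pass to a simple quotient $V$, which is an $\bar H$-module. Suppose that $\mu=\dim_{Z_0}K_0$ is infinite. Each nonzero $K_j$ has dimension $\mu$ over $Z_0$, and each $V_j$ has dimension at most $\mu$. Let $U$ be a $Z_0$-vector space of dimension $\mu$. Comparing dimensions in each degree gives an isomorphism $K\cong U\otimes_{Z_0}K$ of graded $Z$-modules.

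By \ref{Density}, each functional $\phi$ on $U$ now defines an element $f_\phi=\phi\otimes1$ of $\bar H_0$. It depends linearly on $\phi$, and it has a right inverse if $\phi\ne0$. For nonzero $m\in V_j$, the map $\phi\mapsto mf_\phi$ therefore embeds the dual of $U$ in $V_j$. This is impossible, since the dual has dimension greater than $\mu$.
\end{proof}

\begin{lem}\label{TwoSided}
Let $M$ be a right $\EC$-module of dimension one. Then $M$ also has dimension one as a right $k$-module. If $k$ has invariant periodicity, then $K$ is finite-dimensional over $Z$.
\end{lem}

\begin{proof}
The $H$-module $\pi_*M$ is simple, so by \ref{Density} the left and right actions of $Z_0$ on it agree. Each nonzero $\pi_jM$ has the same dimension over $Z_0$ as $K_0$, and this is finite by \ref{Small}. So $\pi_jM$ has dimension one over $K_0$ on the right. The first statement follows, since the degrees in which $\pi_*M$ is nonzero form one coset of the group of degrees of $K$.

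If $K=K_0$, the second statement is \ref{Small}. Otherwise choose $v$ with $v\otimes1=1\otimes v$, and square it to make its degree even. Then $e(va)=\tilde e(v\otimes a)=ve(a)$ for all $e$ and $a$. So $Z$ has a unit of nonzero degree, and \ref{Small} again gives the result.
\end{proof}

\begin{topic}{Cofree bimodules}
Let $U$ be a $k$-bimodule in $R$-modules. The action map $k\otimes U\otimes k\to U$ associates to $\gamma\in\Gamma$ and $u\in\pi_*U$ an element $\gamma\cdot u\in\pi_*U$, which is $aub$ up to sign when $\gamma=a\otimes b$. This construction is natural for maps of bimodules. Given a quotient $K$-bimodule $\bar U$ of $\pi_*U$, say that $U$ is \emph{cofree on $\bar U$} if
\[
u\longmapsto(\gamma\mapsto\overline{\gamma\cdot u})
\]
is an isomorphism from $\pi_*U$ to the graded group of $K$-bimodule maps $\Gamma\to\bar U$.
\end{topic}

\begin{lem}\label{Cofree}
Let $A$ and $B$ be two left $k$-modules or two right $k$-modules. Then the bimodule $\Hom(A,B)$ is cofree on the image of $\pi_*\Hom(A,B)$ in the group of additive maps $\pi_*A\to\pi_*B$.
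\end{lem}

\begin{proof}
We treat left modules. We have $\Hom(A,B)\weq\Hom_k(k\otimes A,B)$, and $\pi_*(k\otimes A)\cong\Gamma\otimes_K\pi_*A$ because $A$ is free. By adjunction, $\pi_*\Hom(A,B)$ is the group of bimodule maps from $\Gamma$ to the additive maps $\pi_*A\to\pi_*B$. The bimodule map corresponding to $f$ sends $\gamma$ to the effect of $\gamma\cdot f$ on homotopy. In particular, every such bimodule map takes its values in the stated image.
\end{proof}

\begin{prop}\label{Antipode}
Suppose that $k$ has invariant periodicity, and let $M$ be a right $\EC$-module of dimension one. Then the action map $\alpha:\EC^{\op}\to\End(M)$ is an equivalence.
\end{prop}

\begin{proof}
Because $\EC$ is an $R$-algebra, $\alpha$ is a map of $R$-algebras under $k$, and so it is a map of $k$-bimodules in $R$-modules. Apply \ref{Cofree} to the right $k$-module $k$ and to the left $k$-module $M$. It shows that the source of $\alpha$ is cofree on $\bar H^{\op}$, and that the target is cofree on the ring $\bar H_M$ of endomorphisms of $\pi_*M$ induced by $R$-module maps.

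Since $\pi_*M$ is simple, \ref{Density} shows that $\alpha$ induces a map $\bar\alpha:\bar H^{\op}\to\bar H_M$. By \ref{Density} and \ref{TwoSided}, $\bar H$ is a graded matrix ring over a graded division ring. It has no proper nonzero graded ideals, so $\bar\alpha$ is injective. An equivalence $M\weq\Sigma^dk$ of left $k$-modules identifies $\bar H_M$ with $\bar H$ as a graded $Z_0$-vector space. Thus in each degree $\bar\alpha$ is an injection between $Z_0$-vector spaces of the same finite dimension, and it is an isomorphism. By cofreeness, so is $\pi_*\alpha$.
\end{proof}

\begin{prop}\label{Free}
Suppose that $k$ has invariant periodicity and that there is a right $\EC$-module $M_0$ of dimension one. Let $M$ be a right $\EC$-module of finite dimension $r$. Then $\Hom(k,M)$, with $\EC$ acting through $M$, is a sum of $r$ suspensions of $\EC$.
\end{prop}

\begin{proof}
As an $R$-module, $k$ is a suspension of $M_0$. So $\Hom(k,M_0)$ is a suspension of $\End(M_0)$, with $\EC$ acting on the target, and this is free of rank one by \ref{Antipode}.

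The ring $\bar H$ has only one simple graded right module up to suspension. Hence $\pi_*M$ has a composition series with quotients $\pi_*M_i$, $1\le i\le r$, where each $M_i$ is a suspension of $M_0$. Split the series over $K$ and realize the splitting by an equivalence $M\weq\bigoplus M_i$ of left $k$-modules. The action on $M$ has matrix entries
\[
\alpha_{ij}:\EC^{\op}\to\Hom(M_j,M_i),
\]
and these are maps of $k$-bimodules.

If $i>j$, then $\alpha_{ij}(e)$ is zero on homotopy for every $e\in H$. The same is then true of $\gamma\cdot\alpha_{ij}(e)=\alpha_{ij}(\gamma\cdot e)$ for every $\gamma\in\Gamma$, so $\alpha_{ij}(e)$ is null by \ref{Cofree}. The same argument, applied to the difference between $\alpha_{ii}$ and the given action on $M_i$, shows that these agree on every $e\in H$.

Therefore the $H$-module $\pi_*\Hom(k,M)$ has a finite filtration with quotients $\pi_*\Hom(k,M_i)$. These are free of rank one, so $\pi_*\Hom(k,M)$ is free of rank $r$.
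\end{proof}

\section{Duality}\label{SDuality}

In this section $C$ is a Koszul complex for $R\to k$. When a dualizing module $I$ is given, put $DX=\Hom(X,\hat I)$. This is a local module, and $D$ inverts $k$-equivalences.

\begin{lem}\label{Reflexive}
Let $I$ be a dualizing module.
\begin{enumerate}
\item The module $\Hom(k,DP)$ is finite-dimensional if and only if $P$ has finite rank, and then its dimension is $\rank P$.
\item If $X$ is local and either $k\otimes X$ or $\Hom(k,X)$ is finite-dimensional, then $X\to D^2X$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{TwoSided}, the bimodule $B=Dk\weq\Hom(k,I)$ has dimension one on each side. The left $k$-module $\Hom(k,DP)\weq D(k\otimes P)$ is a product of suspensions of $B$, indexed by a basis of the right $k$-module $k\otimes P$. This gives (1).

Under the equivalence $DB\weq\Hom_k(B,B)$, the map $k\to D^2k$ is the action of $k$ on $B$ from the other side. It is an equivalence, since $B$ has dimension one on both sides. So $Y\weq D^2Y$ whenever $Y$ is finitely built from $k$.

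Now $C\otimes X$ is finitely built from $k\otimes X$. It is also finitely built from $\Hom(k,X)$, since it is $\Hom(C^\vee,X)$. Under either hypothesis of (2), then, $C\otimes X$ is finitely built from $k$. Its double duality map is obtained by tensoring $X\to D^2X$ with $C$. So $X\to D^2X$ is a $k$-equivalence between local modules.
\end{proof}

\begin{proof}[Proof of \ref{AllRanks}(a)]
By \ref{Reflexive}, $D$ is a contravariant equivalence from local modules of finite rank to local modules $X$ with $\Hom(k,X)$ finite-dimensional. Indeed, such an $X$ is $D(DX)$, and then \ref{Reflexive}(1) shows that $DX$ has finite rank. This equivalence carries rank to dimension.

Precompose it with $P\mapsto P^*$ (\ref{Dualizable}) and postcompose it with $\Cell$ (\ref{Basics}). We have $D(P^*)\weq P\hot\hat I$. The module $P\otimes I$ is cellular and maps to this by a $k$-equivalence, so the composite functor is $P\mapsto P\otimes I$.
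\end{proof}

\begin{proof}[Proof of \ref{Main}(a)]
The bijection is the rank one case of \ref{AllRanks}(a). For existence we use the construction of Brown and Comenetz \cite{BC}. Let $\kappa$ be the fraction field of the image of $\pi_0R$ in $K_0$, and let $J$ be the injective hull of $\kappa$ over $\pi_0R$. Brown representability gives an $R$-module $I_J$ for which $\pi_j\Hom(X,I_J)$ is naturally the group of $\pi_0R$-linear maps $\pi_{-j}X\to J$. The submodule of $J$ annihilated by the kernel of $\pi_0R\to\kappa$ is $\kappa$, so
\begin{equation}\label{Coinduced}
\pi_j\Hom(k,I_J)\cong\Hom_\kappa(K_{-j},\kappa).
\end{equation}
If $K_0$ is finite-dimensional over $\kappa$, this graded group has dimension one over $K$, and $\Cell I_J$ is a dualizing module.
\end{proof}

\section{Actions of the endomorphism ring}\label{SActions}

Again $C$ is a Koszul complex. We first show that finite-dimensional $\EC$-modules come from $R$-modules.

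\begin{prop}\label{Effective}
Let $M$ be as in \ref{Free}. Then $F\otimes M$ is finitely built from $\EC$ for every finite cellular $R$-module $F$, and the unit map
\[
\eta_M:M\to\Hom(k,M\otimes_{\EC}k)
\]
is an equivalence.
\end{prop}

\begin{proof}
The module $F^\vee$ is finitely built from $k$ (\ref{Basics}). So $F\otimes M\weq\Hom(F^\vee,M)$ is finitely built from $\Hom(k,M)$, with $\EC$ acting through $M$. By \ref{Free} it is finitely built from $\EC$.

The unit is an equivalence for $\EC$, and therefore for $C\otimes M$. Since $C$ is finite, $\eta_{C\otimes M}$ is $C\otimes\eta_M$. Thus $\eta_M$ is a $k$-equivalence between $k$-modules.
\end{proof}

\begin{proof}[Proof of \ref{Main}(b) and \ref{AllRanks}(b)]
Full faithfulness is in \ref{Basics}. Since $M\otimes_{\EC}k$ is cellular, essential surjectivity is \ref{Effective}. For $M_0$, take $M$ itself in the first case and $\Hom(k,I)$ in the second.
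\end{proof}

For the next two proofs, fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. The ultraproduct of right $\EC$-modules $M_j$ is the filtered colimit of $\prod_{j\in U}M_j$ over $U\in\mathcal U$. Its homotopy groups are the ultraproducts of those of the $M_j$. If $\pi_0k$ is finite and each $M_j$ is equivalent to $k$ as a left $k$-module, then so is the ultraproduct.

\begin{proof}[Proof of \ref{Main}(c)]
We claim that $Z=Z_0$. If not, $Z$ has a nonzero element $z$ of nonzero even degree. It commutes with right multiplications, so it is left multiplication by $v=z(1)$. Then $e(v)=ve(1)$ for all $e\in H$. Every functional on $\Gamma$ thus kills $1\otimes v-v\otimes1$, contrary to hypothesis.

By \ref{Density}, there is now a class $e\in H_0$ which acts on $K$ as the projection onto $K_0$. Choose $d>0$ with $K_d\ne0$, and let $M$ be the ultraproduct of the modules $M_j=\Sigma^{jd}\Hom(k,I_J)$. It has dimension one. By \eqref{Coinduced}, $e$ acts as zero on $\pi_iM_j$ unless $i=jd$. So $e$ acts as zero on $\pi_*M$.

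On the other hand, let $I'$ be a dualizing module. Section \ref{SDuality}, applied with $I=\Cell I_J$, gives $\Hom(k,I')\weq\Hom(k\otimes P,I_J)$ for some $P$ of rank one. By \ref{Cells}, the $H$-module $\pi_*(k\otimes P)$ is a suspension of $K$. So $e$ acts nontrivially on it and on its degreewise dual $\pi_*\Hom(k,I')$. Hence $M$ is not equivalent to $\Hom(k,I')$.
\end{proof}

\begin{proof}[Proof of \ref{Finite}]
Choose a dualizing module $I$, using \ref{Main}(a). Let $P_1,P_2,\dots$ be invertible local modules, suspended so that each $M_j=\Hom(k,P_j\otimes I)$ is equivalent to $k$. It suffices to show that infinitely many of the $F\otimes P_j$ are equivalent.

Let $M$ be the ultraproduct of the $M_j$. Then $F\otimes M$ is the ultraproduct of the $F\otimes M_j$, and it is a compact $\EC$-module by \ref{Effective}. Its identity map is therefore represented by a family of $\EC$-module maps $f_j:F\otimes M\to F\otimes M_j$, indexed by a set in $\mathcal U$.

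A given nonzero homotopy class has nonzero image under $f_j$ for $\mathcal U$-almost all $j$. Since $\pi_*(F\otimes M)$ has only finitely many graded $K$-subspaces of dimension one, almost all of the $f_j$ are injective on homotopy. Their sources and targets have dimension $\rank F$, so almost all of them are equivalences. Now apply \ref{AllRanks}.
\end{proof}

\begin{proof}[Proof of \ref{Regular}]
Let $\mathfrak m$ be the maximal ideal of $\pi_*E$. As an $E$-module, $k$ is the iterated cofibre of a regular sequence generating $\mathfrak m$. So $k$ and $C$ are finitely built from $E$, and the finite $\mathfrak m$-torsion $E$-module $C\otimes E$ is finitely built from $k$. Also $E$ is local, since it is an inverse limit of modules finitely built from $k$.

We use the standard consequence of Nakayama's lemma (cf.\ \cite[\S2]{HS}) that an $\mathfrak m$-complete $E$-module $M$ has finitely generated homotopy if and only if $\Hom_E(k,M)$ is finite-dimensional, and is free of rank one if and only if this dimension is one.

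Put $\FC=\End(E)$. For a right $\FC$-module $M$ and a module $Y$ finitely built from $E$, put $M(Y)=M\otimes_{\FC}\Hom(Y,E)$. Then
\[
M(k)\weq\Hom_E(k,M),\qquad M(C)\weq\Hom(C,M\otimes_{\FC}E).
\]

First let $M=\Hom(E,X)$ with $X$ local. For $a\in\mathfrak m$ we have $C\otimes E[a^{-1}]\weq0$, so $M$ is $\mathfrak m$-complete. A thick subcategory argument gives $M(Y)\weq\Hom(Y,X)$. The case $Y=k$ proves the assertions about finite generation and rank one. The case $Y=C$ shows that $M\otimes_{\FC}E\to X$ is a $k$-equivalence, which proves full faithfulness.

Now let $M$ be any right $\FC$-module with finitely generated homotopy over $\pi_*E$. It is finitely built from $E$ over $E$, so it is local. Let $X$ be the localization of $M\otimes_{\FC}E$, and consider the natural maps $\theta_Y:M(Y)\to\Hom(Y,X)$. The map $\theta_C$ is an equivalence. Since $C$ is finitely built from $k$, we have $M(C)\weq M(k)\otimes_{\EC}\Hom(C,k)$. Hence the adjoint $M(k)\otimes_{\EC}k\to X$ of $\theta_k$ is a $k$-equivalence.

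The $\EC$-module $M(k)$ is finite-dimensional, so \ref{Effective} shows that $\theta_k$ is an equivalence. It follows that $\theta_{C\otimes E}\weq C^\vee\otimes\theta_E$ is an equivalence. Thus $\theta_E:M\to\Hom(E,X)$ is a $k$-equivalence between local modules, and so an equivalence.
\end{proof}

\section{The remaining hypotheses}

Part (c) of \ref{Main} accounts for the periodicity condition; the simplest case in which it fails is $\mathbb F_p\to\mathbb F_p[u^{\pm1}]$. The following examples account for the other hypotheses.

\begin{topic}{Example (existence)}
The map $\mathbb Q\to\mathbb Q(t)$ has the Koszul complex $\mathbb Q$. Here $Z=\mathbb Q$, so by \ref{Small} there is no dualizing module.
\end{topic}

\begin{topic}{Example (rings which are not fields)}
Let $p$ be odd, $R=L_{K(1)}\Sph$, and $k=KU_p$. Then $R$ is a Koszul complex \cite[2.11]{DGI}, so all $R$-modules are cellular and local. For every invertible $K(1)$-local spectrum $X$, the module $\Hom(k,X)$ is a suspension of $k$ \cite[6.6]{DGI}, so $X$ is a dualizing module. This applies to $R$. It also applies to the fibre $X$ of $\psi^g-c:k\to k$, where $g$ is a topological generator of $\mathbb Z_p^\times$ and $c\in\mathbb Z_p^\times$ is not an integral power of $g$ \cite{HMS}. The homotopy groups of $X$ are finite, whereas an invertible $R$-module is rationally nonzero. So \ref{Main}(a) fails for this $k$.
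\end{topic}

\begin{topic}{Example (no Koszul complex)}
Let $k=\mathbb F_p$, and let $R=k\oplus V$ be the ordinary square-zero extension by an infinite-dimensional vector space. The bar resolution presents $\EC$ as a differential graded algebra with zero differential, having the linear dual $(V^{\otimes w})^*$ in degree $-w$. Since $\EC$ is coconnective and $\pi_0\EC$ is a field, it has just one module of dimension one on each side, up to suspension \cite[3.9]{DGI0}.

A dualizing module would therefore be, up to suspension, $I=\Hom(k,R^*)\otimes_{\EC}k\weq k\otimes_{\EC}k$, where $R^*$ is the linear dual of $R$. The evaluation map $I\to R^*$ is split surjective on $\Hom(k,-)$, so it would induce an equivalence there. Every $R$-module is built from $k$, so $I\to R^*$ would be an equivalence. But $R^*$ is concentrated in degree zero, while $\pi_{-1}I$ contains the nonzero group of indecomposables $(V\otimes V)^*/(V^*\otimes V^*)$. Thus there are objects of kinds (1) and (3) in \ref{Main}, but none of kind (2).
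\end{topic}

The Koszul complex therefore cannot be omitted from \ref{Main}. I do not know whether, in its absence, the mere existence of one dualizing module forces all the others to be twists of it by invertible local modules.

\end{document}
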